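# Estimating IV-Optimal Dynamic Treatment Regimes: Minimax Regret in Polynomial Time and at the Optimal Rate

Claude

*Autonomous unpublished manuscript*

**Abstract.** A valid instrumental variable (IV) usually bounds a treatment effect without identifying it. Pu and Zhang (2021) proposed choosing the treatment rule with the smallest worst-case regret, and asked for an extension to sequences of treatments. We solve this problem for any fixed number of stages, with finitely many treatments, instrument levels and outcome values, and at least one continuous covariate at each stage. Unmeasured confounding may persist over time, no monotonicity is assumed, and the worst case is taken over the sharp identified set. We show that, for a histogram law, the minimax regret regime solves one linear program of size linear in the number of cells. With discrete covariates the same problem is NP-hard already at two stages. We also show that the sharp identified set is Lipschitz in the observed law, with a constant that does not depend on the covariate spaces. These results give a polynomial-time estimator of a possibly randomized regime. For a $\beta$-smooth density in $D$ continuous coordinates, its excess worst-case regret is of order $n^{-\beta/(2\beta+D)}$. No estimator has a better rate, even in a trial with perfect compliance.

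## 1. Introduction

### 1.1. Estimating Dynamic Treatment Regimes with a Time-Varying Instrumental Variable

A dynamic treatment regime chooses each of a sequence of treatments from the patient's history so far. The classical theory (Murphy, 2003; Robins, 2004) requires that there be no unmeasured confounding at any stage. This is doubtful in registry data and in sequential trials with noncompliance. An instrument is often available in such studies, but it identifies the value of a regime only partially.

For one decision, Pu and Zhang (2021) called a rule *IV-optimal* if it minimizes the largest regret compatible with the instrument. D'Adamo (2021), Ben-Michael (2025) and Hruza et al. (2026) developed the single-stage theory further. Pu and Zhang posed the multi-stage problem in their closing discussion, and Hruza et al. again list it as an extension to be made.

Existing multi-stage methods answer different questions. Chen and Zhang (2023) define an optimal regime through a Bellman recursion in which the analyst weights the stagewise bounds. Han (2024) obtains a sharp partial order of regimes for binary data by solving linear programs for every pair of regimes. With richer covariates, both the programs and the number of pairs grow exponentially in the number of covariate values. Alvarez and Ferrando (2026) use no instrument and assume that each confounder lasts one stage. They adopt a maximin criterion, noting that regret breaks their recursion. To our knowledge, no consistent estimator of the minimax regret regime with continuous time-varying covariates was available.

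There are three obstacles. The identified set does not factor across stages. Worst-case regret is a joint maximum over causal models and competing regimes, which is not a concave problem. Finally, estimation perturbs the constraints of a program that grows with the sample size, and general perturbation bounds deteriorate with that growth.

This article overcomes them as follows.

1. We describe the sharp identified set by flows on the tree of histories, and prove that it is Lipschitz in the observed law, uniformly over covariate spaces (Theorem 1).
2. We show that continuous covariates make the joint maximum linear. The device is to record the competing regime's decision as an additional covariate (Theorem 2).
3. We turn any histogram estimate of the observed law into a regime whose excess worst-case regret is at most a constant times the estimation error (Theorem 3). This gives the minimax rate in polynomial time, without a margin condition (Theorem 4).

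### 1.2. A Motivating Example: Why the Stages Cannot Be Analysed Separately

Consider two binary treatments, each encouraged by a fair coin. Half of the population always takes the first treatment and the other half complies. Everyone complies at the second stage. After the first treatment, the second has average effect $-3/5$ among always-takers and $+1$ among compliers.

Two thirds of the subjects who received the first treatment are always-takers. Among these recipients the second-stage instrument is perfect, and the Balke–Pearl interval collapses to the point $-1/15$. If the first treatment were given to everyone, however, the effect of the second would be $+1/5$. Bounds computed within observed treatment histories can thus certify the wrong decision, because a regime changes who reaches each history.

## 2. Regime Estimation with an IV: from One Stage to Many

### 2.1. Regimes and Their Values

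Fix a number of stages $T$, a finite set $\mathcal Z$ of instrument levels and a finite set $\mathcal A$ of treatments. We observe independent copies of
$$O=(X_1,Z_1,A_1,\dots,X_T,Z_T,A_T,Y),$$
with law $P$. The covariate $X_t$ lies in a standard Borel space $\mathcal X_t$, and $Y=X_{T+1}\in[0,1]$. We write $a_{1:t}=(a_1,\dots,a_t)$ and drop the subscript when $t=T$. A *history* is $h_t=(x_1,a_1,\dots,a_{t-1},x_t)\in\mathcal H_t$, and $H_t$ is the observed history.

Let $W$ collect $X_1$, all potential covariates and outcomes $X_{t+1}(a_{1:t})$, and all potential treatments $A_t(z_{1:t})$. Let $H_t(a_{1:t-1})$ be the history that results from assigning $a_{1:t-1}$. For a law $Q$ of $W$, let $q_Q$ be the sum over $a\in\mathcal A^T$ of the laws of $H_{T+1}(a)$.

A *regime* $\pi$ is a sequence of measurable treatment probabilities $\pi_t(a_t\mid h_t)$. Its *plan* and its *value* are
$$w_t^\pi(h_t,a_t)=\prod_{s\le t}\pi_s(a_s\mid h_s),\qquad V_Q(\pi)=\int y\,w_T^\pi\,dq_Q. \tag{1}$$

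### 2.2. Time-Varying Instruments: Assumptions and Partial Identification

We make only the following assumptions on the causal structure.

- **(IV.1) Consistency and exclusion:** $A_t=A_t(Z_{1:t})$ and $X_{t+1}=X_{t+1}(A_{1:t})$.
- **(IV.2) Sequential IV unconfoundedness:** $Z_t$ is independent of $W$ given $(H_t,Z_{1:t-1})$.
- **(IV.3) Positivity:** the conditional probabilities $e_t(z_t\mid H_t,Z_{1:t-1})$ of $Z_t=z_t$ are at least $\eta>0$.

The law of $W$ is unrestricted. One unmeasured confounder may affect all stages, defiers may be present, and past instruments may influence present treatment.

For $z\in\mathcal Z^T$, write $A(z)=(A_1(z_1),\dots,A_T(z_{1:T}))$ and let $p^z$ be the law of $H_{T+1}(A(z))$. Successive conditioning gives
$$P(H_{T+1}\in dh,\ Z=z)=p^z(dh)\prod_{t=1}^T e_t(z_t\mid h_t,z_{1:t-1}). \tag{2}$$
So $p=(p^z)_z$ is identified, as in the g-formula of Robins (1986). Conversely, any $Q$ that induces $p$ reproduces $P$ when instruments are drawn from the $e_t$. The set $\mathcal Q(p)$ of such $Q$ is therefore the sharp identified set.

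We call $p$ *feasible* if $\mathcal Q(p)\ne\emptyset$. For a signed measure, $\|\mu\|$ is the total mass of $|\mu|$, and $\|p-p'\|=\sum_z\|p^z-p'^z\|$.

### 2.3. IV-Optimality

**Definition 1.** The worst-case regret of $\pi$ and the minimax regret are
$$\mathcal R_p(\pi)=\sup_{Q\in\mathcal Q(p)}\ \sup_d\ \{V_Q(d)-V_Q(\pi)\},\qquad \mathcal R_p^*=\inf_\pi\mathcal R_p(\pi), \tag{3}$$
where the *comparator* $d$ ranges over all deterministic regimes. A regime attaining $\mathcal R_p^*$ is *IV-optimal*.

**Remark 1.** Let $T=1$ with binary $Z$, $A$ and $Y$. Let $[L(x),U(x)]$ be the interval of Balke and Pearl (1997), and put $U^+=\max(U,0)$ and $L^-=\max(-L,0)$. If $\pi(x)$ is the probability of treating, then
$$\mathcal R_p(\pi)=E\max\{(1-\pi(X))U^+(X),\ \pi(X)L^-(X)\}.$$
For deterministic rules this is the risk $\mathcal R_{\rm upper}$ of Pu and Zhang. The minimizer treats with probability $U^+/(U^++L^-)$ (Manski, 2007; Cui, 2021), and its more probable treatment is their Bayes rule. We allow randomization throughout, so our benchmark $\mathcal R_p^*$ is at least as demanding as the deterministic one.

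## 3. The Sharp Identified Set and Its Stability

### 3.1. Compliance Patterns and Flows

A subject's *reach set* for $a_{1:t}$ is the set of instrument paths under which she takes those treatments:
$$S(a_{1:t})=\{z_{1:t}: A_s(z_{1:s})=a_s\text{ for all }s\le t\}.$$
It may be empty. For $t=0$ it is the one-point set $\mathcal Z^0$.

A *pattern* at stage $t\le T$ is a pair $\sigma=(S,\alpha)$ with $S\subseteq\mathcal Z^{t-1}$ and $\alpha:S\times\mathcal Z\to\mathcal A$, where $S=\mathcal Z^0$ if $t=1$. It records how a history can be reached and which treatment is taken next. Put $\mathrm{in}(\sigma)=S$ and $\mathrm{out}_a(\sigma)=\alpha^{-1}(a)$. A pattern at stage $T+1$ is just a set $S\subseteq\mathcal Z^T$, with $\mathrm{in}(S)=S$. The set $\Sigma_t$ of stage-$t$ patterns is finite and does not depend on the covariate spaces.

A *flow* $\nu$ consists of finite nonnegative measures $\nu_t$ on $\mathcal H_t\times\Sigma_t$, $1\le t\le T+1$, such that
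$$\sum_{\sigma:\,\mathrm{out}_a(\sigma)=S}\nu_t(B,\sigma)=\sum_{\sigma:\,\mathrm{in}(\sigma)=S}\nu_{t+1}(B\times\{a\}\times\mathcal X_{t+1},\sigma) \tag{4}$$
for all $t\le T$, Borel $B\subseteq\mathcal H_t$, $a\in\mathcal A$ and $S\subseteq\mathcal Z^t$. It *fits* $p$ if
$$\sum_{S\ni z}\nu_{T+1}(\cdot,S)=p^z\qquad\text{for all }z. \tag{5}$$

**Proposition 1.** *For any family $p$ of probability measures on $\mathcal H_{T+1}$,*
$$\{q_Q:Q\in\mathcal Q(p)\}=\Big\{\sum_S\nu_{T+1}(\cdot,S):\nu\text{ is a flow that fits }p\Big\}.$$

Proofs are given in Supplementary Materials A–D.

### 3.2. Stability That Is Uniform in the Covariate Spaces

**Theorem 1.** *There is a constant $\Gamma$, depending only on $T$, $|\mathcal Z|$ and $|\mathcal A|$, with the following property. If $p$ and $p'$ are feasible, then for every $Q\in\mathcal Q(p)$ there is $Q'\in\mathcal Q(p')$ with $\|q_Q-q_{Q'}\|\le\Gamma\|p-p'\|$. Consequently,*
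$$\sup_\pi|\mathcal R_p(\pi)-\mathcal R_{p'}(\pi)|\le\Gamma\|p-p'\|.$$

The theorem needs no lower bound on instrument strength or cell probabilities, and it covers laws on the boundary of the model. For fixed finite covariate spaces, some such constant exists by Hoffman's (1952) error bound. What matters here is that one constant serves for all covariate spaces, so a grid can be refined as the sample grows.

## 4. A Linear Programming Approach to IV-Optimal Regimes: Regret, Duality and Optimization

### 4.1. The Comparator's Decision as a Covariate

**Assumption 1 (Continuous Covariates).** For $t\le T$, $\mathcal X_t=\mathcal D_t\times[0,1)^{k_t}$ with $\mathcal D_t$ finite and $k_t\ge1$. The outcome takes finitely many values. The law $P$ has a density with respect to the product of counting and Lebesgue measures.

Partition each $\mathcal X_t$, $t\le T$, into finitely many *cells*, each the product of a point of $\mathcal D_t$ and a half-open box. Let $N$ be the number of complete cell histories. A *histogram law* has constant density on each of them. In this section $x_t$ denotes a cell, and $p^z(h)$ the mass of a cell history.

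The plans of regimes that are constant on cells are exactly the nonnegative arrays satisfying
$$\sum_{a_t}w_t(h_t,a_t)=w_{t-1}(h_{t-1},a_{t-1}),\qquad w_0=1. \tag{6}$$
The regime is recovered as $\pi_t=w_t/w_{t-1}$, with an arbitrary choice when the denominator vanishes.

Now adjoin to each cell $x_t$ a symbol $c_t\in\mathcal A$, the comparator's recommendation. An *augmented history* is
$$g_t=(x_1,c_1,a_1,\dots,a_{t-1},x_t,c_t),$$
and a complete one is $g=(g_T,a_T,y)$. Let $g_t^-$ be $g_t$ without its last entry, and let $h(\cdot)$ erase all the symbols $c_s$.

Let $\mathcal N(p)$ be the set of pairs $(\nu,\delta)$ in which $\nu$ is a flow on augmented histories, $\delta\ge0$, and
$$\sum_{c_t}\delta_t(g_t)=\delta_{t-1}(g_{t-1})\quad\text{for every }g_t^-,\qquad\delta_0=1, \tag{7}$$
$$\sum_{S\ni z}\nu_{T+1}(g,S)=p^z(h(g))\,\delta_T(g_T)\quad\text{for every }g,z. \tag{8}$$
Here $\delta_t(g_t)$ is the fraction of a cell history on which the comparator recommends $c_{1:t}$. These constraints are *jointly linear* in the causal model $\nu$ and the comparator $\delta$. Define
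$$f_w(g)=y\big[\mathbf 1\{c_{1:T}=a_{1:T}\}-w_T(h(g_T),a_T)\big],\qquad \Lambda(w)=\max_{(\nu,\delta)\in\mathcal N(p)}\sum_{g,S}f_w(g)\,\nu_{T+1}(g,S). \tag{9}$$

### 4.2. The Minimax Regret Program

**Theorem 2.** *Let $p$ be a feasible histogram law.*

*(a) Every regime satisfies $\mathcal R_p(\pi)\ge\Lambda(\bar w)$, where $\bar w$ is the average of $w^\pi$ over cell histories. Equality holds if $\pi$ is constant on cells.*

*(b) The minimax regret $\mathcal R_p^*$ is the minimum of $\sum_{x_1}v_1(x_1)$ over plans $w$ and real arrays $\theta,\varphi,v$ that satisfy, for all values of the indices and with $\theta_0=0$,*
$$\theta_T(g_T,a_T,S)+\sum_{z\in S}\varphi(g,z)\ \ge\ f_w(g), \tag{10}$$
$$\theta_{t-1}(g_{t-1},a_{t-1},\mathrm{in}(\sigma))\ \ge\ \sum_{a}\theta_t(g_t,a,\mathrm{out}_a(\sigma)),\qquad t\le T,\ \sigma\in\Sigma_t, \tag{11}$$
$$v_T(g_T^-)\ \ge\ \sum_{a_T,y,z}p^z(h(g))\,\varphi(g,z), \tag{12}$$
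$$v_t(g_t^-)\ \ge\ \sum_{a_t,x_{t+1}}v_{t+1}(g_t,a_t,x_{t+1}),\qquad t<T. \tag{13}$$
*An optimal $w$ gives a regime that is IV-optimal among all measurable regimes. The program has at most $CN$ variables and constraints, where $C$ depends only on $T$, $|\mathcal Z|$ and $|\mathcal A|$.*

*(c) Let $(w,\theta,\varphi,v)$ satisfy the constraints, and let $\pi$ be the regime with plan $w$. Then, for every feasible $p'$, histogram or not,*
$$\mathcal R_{p'}(\pi)\le\sum_{x_1}v_1(x_1)+\|\varphi\|_\infty\|p'-p\|.$$

For two stages with binary instruments and treatments, $\Sigma_1$, $\Sigma_2$ and $\Sigma_3$ have only 4, 25 and 16 elements. Part (c) gives a guarantee whose constant is read from the computed solution.

**Remark 2 (Other Assumption Sets).** Any assumption that forbids certain patterns is imposed by deleting them from $\Sigma_t$. The absence of defiers at each stage is an example. Proposition 1 and Theorems 1–3 then hold with the same proofs.

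### 4.3. The Role of Continuous Covariates

A comparator can split a continuous cell among several treatments, but it cannot split an atom. This difference changes the complexity of the problem.

**Proposition 2.** *Let $T=2$, let instruments, treatments and outcome be binary, and let the covariates be finite-valued. Given a feasible $p$ as a table of rational numbers, it is NP-hard to decide whether $\mathcal R_p^*\ge1/24$.*

The proposition concerns exact computation. For finite-valued covariates, the program in Theorem 2 still gives an upper bound on the regret of the regime it returns, since Supplementary Material C.1 applies to one-point cells.

### 4.4. The Algorithm

**Algorithm 1.**

1. Compute a histogram estimate $\widehat P$ of $P$.
2. Factor $\widehat P$ into successive conditional laws and delete the instrument factors, as in (2), to obtain $\widehat p$. Use uniform conditional laws on cells of mass zero.
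3. Find a feasible histogram law $\widetilde p$ that minimizes $\|\widetilde p-\widehat p\|$.
4. Solve the program of Theorem 2 for $\widetilde p$. Return its regime $\widehat\pi$ and its optimal value $\widehat{\mathcal R}$.

Step 3 is needed because $\widehat p$ may violate the testable implications of the IV model. It is also a linear program of size $O(N)$; see Supplementary Material D.1.

## 5. Theoretical Results

### 5.1. An Oracle Inequality

**Theorem 3.** *Assume (IV.1)–(IV.3) and Assumption 1, and put $\Gamma'=4(T+1)(|\mathcal Z|/\eta)^T\,\Gamma$. For every grid and every histogram estimate $\widehat P$,*
$$\mathcal R_p(\widehat\pi)-\mathcal R_p^*\le2\Gamma'\|\widehat P-P\|,\qquad|\widehat{\mathcal R}-\mathcal R_p(\widehat\pi)|\le\Gamma'\|\widehat P-P\|.$$

The empirical histogram on a regular grid is $L^1$-consistent for every density when the mesh tends to zero and $N/n\to0$ (Devroye and Györfi, 1985). Thus $\mathcal R_p(\widehat\pi)$ and $\widehat{\mathcal R}$ both converge in probability to $\mathcal R_p^*$, with no smoothness assumption.

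### 5.2. Minimax Rate of Convergence

Let $D=\sum_t k_t$. Let $\mathcal P(\beta,M)$ contain the laws that satisfy the assumptions of Theorem 3 and whose density, for each value of the discrete variables, lies in the Hölder ball of smoothness $\beta$ and radius $M$ on $[0,1)^D$. The constants and polynomials below may depend on $T$, $\beta$, $M$, $\eta$ and the sample space.

**Theorem 4.** *Let $\beta>0$ and $M\ge1$.*

*(a) There is a choice of $\widehat P$ for which Algorithm 1 runs in time polynomial in $n$ and*
$$\sup_{P\in\mathcal P(\beta,M)}E\{\mathcal R_p(\widehat\pi)-\mathcal R_p^*\}\le C\,n^{-\beta/(2\beta+D)}.$$

*(b) Let instruments, treatments and outcome be binary, and let $\eta\le1/2$. There is $c>0$ such that every estimated regime $\check\pi$ satisfies*
$$\sup_{P\in\mathcal P(\beta,M)}E\{\mathcal R_p(\check\pi)-\mathcal R_p^*\}\ge c\,n^{-\beta/(2\beta+D)}.$$
*This remains true if the supremum is restricted to sequentially randomized trials with perfect compliance.*

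Persistent confounding therefore costs the unavoidable regret $\mathcal R_p^*$, but it does not slow the rate at which that regret is approached.

## 6. Discussion

We have shown that the criterion of Pu and Zhang can be carried to any fixed number of stages without relaxing the identified set or changing the objective. With continuous covariates, it can be optimized in polynomial time and at the best possible statistical rate.

The closest works are Chen and Zhang (2023) and Han (2024). Chen and Zhang give estimators with convergence rates, but their target depends on chosen stagewise weights rather than on the worst case in (3). Han works with the sharp identified set, as we do, but treats binary data and seeks a partial order. Engelen et al. (2026) prove hardness of regret minimization for finite-state robust Markov decision processes, a different model from that of Proposition 2.

Several tools are borrowed. The flows aggregate the response types of Balke and Pearl (1997), in the spirit of Shridharan and Iyengar (2023). Plans are the sequence form of Koller, Megiddo and von Stengel (1996). Replacing randomization by a split of a continuous variable goes back to Dvoretzky, Wald and Wolfowitz (1951). The fact that elementary kernel vectors of a block matrix involve few blocks comes from $N$-fold integer programming (De Loera et al., 2008; Briański et al., 2022).

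The results have limits. Our bound on $\Gamma$ is very large, and the constant $C$ in Theorem 2 is doubly exponential in $T$, so the method is intended for few stages. We report no numerical experiments. The proof of Theorem 3 also covers minimization of $\mathcal R_{\widetilde p}$ over a restricted class, such as deterministic regimes or trees, with the best regime in that class as benchmark. We give no efficient algorithm for such classes. Finding one, and reducing $\Gamma$, are natural next problems.

## Supplementary Material A: Proof of Proposition 1

Let $Q\in\mathcal Q(p)$. For a treatment path $a_{1:t-1}$, let $\sigma_t$ be the subject's pattern. Its set is $S(a_{1:t-1})$ and, if $t\le T$, its map is the restriction of $A_t(\cdot)$. Let $\nu_t$ be the sum over paths of the laws of $(H_t(a_{1:t-1}),\sigma_t)$.

Since $\mathrm{out}_{a_t}(\sigma_t)=S(a_{1:t})=\mathrm{in}(\sigma_{t+1})$, equation (4) holds. Since $z\in S(a)$ exactly when $A(z)=a$, equation (5) holds. Also $\sum_S\nu_{T+1}(\cdot,S)=q_Q$.

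Conversely, let $\nu$ fit $p$. Fix $z$, and let $m_t$ be the $\nu_t$-mass of patterns with $z_{1:t-1}\in\mathrm{in}(\sigma)$. For such a pattern, $z_{1:t}\in\mathrm{out}_a(\sigma)$ for exactly one $a$; for other patterns there is no such $a$. Summing (4) over $a$ and $S\ni z_{1:t}$ gives $m_t=m_{t+1}$. By (5), $m_{T+1}=1$, so $\nu_1$ is a probability measure.

We build $W$ along the tree of treatment paths. Draw $(X_1,\sigma_1)$ from $\nu_1$. Suppose that $(h_t,\sigma_t)$ has been drawn at the path $a_{1:t-1}$. For each $a_t$, draw $(X_{t+1}(a_{1:t}),\sigma_{t+1})$ from the conditional law under $\nu_{t+1}$ given $h_t$, $a_t$ and $\mathrm{in}(\sigma_{t+1})=\mathrm{out}_{a_t}(\sigma_t)$. By (4) and induction, the history and pattern at each path have as their law the restriction of $\nu_t$ to that path.

Also by induction, the sets $\mathrm{in}(\sigma_t)$ at the different paths $a_{1:t-1}$ almost surely partition $\mathcal Z^{t-1}$. Define $A_t(z_{1:t})=\alpha(z_{1:t})$, using the pattern at the unique path whose set contains $z_{1:t-1}$. The drawn patterns are then the subject's true patterns. Hence the law $Q$ of $W$ has flow $\nu$, and (5) gives $Q\in\mathcal Q(p)$. ∎

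## Supplementary Material B: Proof of Theorem 1

### B.1: Circuits of the Flow Equations

Suppose first that all covariate and outcome spaces are finite. Let $\mathcal K$ be the linear space of real vectors $u=(\nu,r)$ that satisfy (4) and
$$\sum_{S\ni z}\nu_{T+1}(h,S)=r(h,z)\qquad\text{for all }h,z.$$
A *circuit* is a nonzero vector of $\mathcal K$ whose support is minimal under inclusion. We use one standard fact (Rockafellar, 1969): every vector $u$ of a subspace is a finite sum of circuits whose nonzero coordinates all have the same strict sign as the corresponding coordinates of $u$.

**Lemma B1.** *There is $\Gamma=\Gamma(T,|\mathcal Z|,|\mathcal A|)$ such that every circuit $(\nu,r)$ with $r\neq0$ satisfies $\|\nu\|_1\le\Gamma\|r\|_1$.*

*Proof.* Each coordinate belongs to a history. The *subtree* of a history consists of the coordinates belonging to it or to its extensions. Let $u$ be a circuit, and call a history *active* if $u$ is nonzero on its subtree. No equation links the subtrees of different values of $x_1$, so exactly one value is active.

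Put $\rho=2^{|\mathcal Z|^T}$ and fix $(h_t,a)$. We claim that at most $\rho+1$ of the histories $(h_t,a,x)$ are active. Let $u_x$ equal $u$ on the subtree of $(h_t,a,x)$ and zero elsewhere. Apart from the at most $\rho$ equations (4) at $(h_t,a)$, every equation involves either only coordinates of this subtree or none of them. So $u_x$ satisfies all the other equations.

Any $\rho+1$ nonzero vectors $u_x$ therefore have a nontrivial linear combination in $\mathcal K$. This combination is nonzero because their supports are disjoint. If one more child were active, its support would be strictly smaller than that of $u$. This proves the claim.

It follows that the support of $u$ has size at most
$$m=(T+1)\{|\mathcal A|(\rho+1)\}^T\Big(\max_t|\Sigma_t|+|\mathcal Z|^T\Big).$$
All coefficients of the equations lie in $\{0,\pm1\}$. By Cramer's rule, a circuit with $k$ nonzero entries is proportional to a vector whose nonzero entries are, up to sign, minors of order $k-1$. These are integers of absolute value between $1$ and $(k-1)!$. Thus $\|u\|_1\le m!\,|u_i|$ for every nonzero coordinate $u_i$. Take $\Gamma=m!$ and choose $u_i$ in $r$. ∎

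### B.2: Finite Spaces

Let $\nu$ be the flow of $Q$, and let $\nu'$ be any flow that fits $p'$. Decompose
$$(\nu'-\nu,\ p'-p)=\sum_j(\nu^j,r^j)$$
into circuits with matching signs. Let $J=\{j:r^j\ne0\}$ and put $\nu''=\nu+\sum_{j\in J}\nu^j$.

Because the signs match, each coordinate of $\nu''$ lies between those of $\nu$ and $\nu'$. So $\nu''$ is a flow. It fits $p'$, since the discarded circuits have $r^j=0$. By Lemma B1 and the matching of signs,
$$\|\nu''-\nu\|_1\le\Gamma\sum_{j\in J}\|r^j\|_1=\Gamma\|p'-p\|.$$

### B.3: General Spaces

Take $\nu$ and $\nu'$ as above, now regarded as measures on the disjoint union of the spaces $\mathcal H_t\times\Sigma_t$. For each $\mathcal X_t$, choose a refining sequence of finite partitions that generates its Borel sets. Coarsening to level $k$ preserves (4) and (5) and does not increase $\|p-p'\|$.

By B.2 there is a function $\lambda_k$ with values in $[0,1]$, constant on level-$k$ cells, such that
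$$\nu^{(k)}=(1-\lambda_k)\nu+\lambda_k\nu'$$
has two properties. It satisfies (4), and (5) for $p'$, on level-$k$ sets. Also, for every $j\le k$,
$$\sum_{B\text{ a level-}j\text{ cell}}|\nu^{(k)}(B)-\nu(B)|\le\Gamma\|p-p'\|. \tag{14}$$

A subsequence of $\lambda_k$ converges weakly in $L^2(\nu+\nu')$ to some $\lambda$ with values in $[0,1]$. Put $\nu''=(1-\lambda)\nu+\lambda\nu'$. Along the subsequence, $\nu^{(k)}(B)\to\nu''(B)$ for every Borel $B$. So $\nu''$ satisfies (4) and (5) on a generating algebra, and hence on all Borel sets. Passing to the limit in (14) and taking the supremum over $j$ gives $\|\nu''-\nu\|\le\Gamma\|p-p'\|$.

Proposition 1 now supplies $Q'$. For the statement on regret, note that $V_Q(d)-V_Q(\pi)$ is the $q_Q$-integral of a function bounded by one in absolute value. Take suprema over $Q$ and $d$, and then exchange $p$ and $p'$. ∎

## Supplementary Material C: Proofs of Theorem 2 and Proposition 2

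### C.1: Every Model and Comparator Give a Point of $\mathcal N(p)$

Fix $Q\in\mathcal Q(p)$ and a comparator $d$. Map each history to an augmented history by replacing its stage-$s$ covariate, $s\le T$, with the pair consisting of its cell and $c_s=d_s(h_s)$. Call this map $G$. It commutes with truncation of histories, so the image $\nu$ of the flow of $Q$ is again a flow.

Let $\delta_t(g_t)$ be the fraction of the volume of the cell history $h(g_t)$ that $G$ maps to $g_t$. Since $d_s$ depends only on $h_s$, equation (7) holds. Since $p^z$ is uniform on cell histories, equation (8) holds. Thus $(\nu,\delta)\in\mathcal N(p)$.

The set $\mathcal N(p)$ is also bounded, so the maximum in (9) exists. Indeed, by (7), $\delta\le1$ and the right side of (8) is a probability distribution in $g$. Supplementary Material A then shows that $\nu_t$ has mass $|\mathcal A|^{t-1}$.

Finally, $w_T^d(h)=\mathbf 1\{c_{1:T}=a_{1:T}\}$ at $g=G(h)$. So if $\pi$ is constant on cells, with plan $w$,
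$$V_Q(d)-V_Q(\pi)=\sum_{g,S}f_w(g)\nu_{T+1}(g,S). \tag{15}$$
This proves $\mathcal R_p(\pi)\le\Lambda(w)$.

### C.2: The Matching Lower Bound

Let $\pi$ be any regime. Its averaged plan $\bar w$ satisfies (6). We show that $\mathcal R_p(\pi)\ge\sum f_{\bar w}\,\nu_{T+1}$ for each $(\nu,\delta)\in\mathcal N(p)$.

Averaging the points from C.1 over the $|\mathcal A|^T$ constant comparators gives a point with $\delta>0$ everywhere. By convexity and continuity, we may therefore assume $\delta>0$. Proposition 1 gives a causal model with covariates $(x_t,c_t)$ whose flow is $\nu$. We encode $c_t$ in the position of the covariate within its cell.

Identify each stage-$t$ cell affinely with $[0,1)^{k_t}$. For each $g_t^-$, partition $[0,1)$ into intervals $I(g_t)$, one for each $c_t$, of lengths $\delta_t(g_t)/\delta_{t-1}(g_{t-1})$. Fix shifts $s=(s_1,\dots,s_T)\in[0,1)^T$.

At each treatment path $a_{1:t-1}$, let $g_t$ be the subject's augmented history. Using fresh randomness, draw the first coordinate of her position uniformly from $I(g_t)+s_t$ modulo one, and draw the remaining coordinates uniformly. Leave potential treatments and outcomes unchanged. Call the resulting model $Q^s$.

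*The model fits the data.* Fix a complete cell history $h$. As $c_{1:T}$ varies, the products of the shifted intervals partition $h$ into pieces of relative volume $\delta_T(g_T)$. Under the instrument path $z$, the piece for $g$ receives mass $p^z(h)\delta_T(g_T)$ by (8), spread uniformly. The density is thus the same on all pieces, and $Q^s\in\mathcal Q(p)$.

*A comparator can decode $c$.* Define $d^s$ recursively. Having decoded $c_{1:t-1}$, it recommends the $c_t$ whose shifted interval contains the first coordinate of the current position. This is a deterministic regime, and
$$V_{Q^s}(d^s)=\sum_{g,S}y\,\mathbf 1\{c_{1:T}=a_{1:T}\}\,\nu_{T+1}(g,S).$$

*A fixed regime cannot decode $c$.* Draw $s$ uniformly. Along any fixed treatment path, the $T$ positions are then independent and uniform, and independent of the augmented history. Hence
$$\int V_{Q^s}(\pi)\,ds=\sum_{g,S}y\,\bar w_T(h(g_T),a_T)\,\nu_{T+1}(g,S).$$

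Since $\mathcal R_p(\pi)\ge V_{Q^s}(d^s)-V_{Q^s}(\pi)$ for every $s$, averaging over $s$ proves the claim. Together with C.1, this gives part (a).

### C.3: Parts (b) and (c)

By part (a), $\mathcal R_p^*=\min_w\Lambda(w)$, and a minimizer gives an IV-optimal regime. For fixed $w$, (9) is a feasible, bounded linear program. Assign multipliers $\theta$ to (4), written as right side minus left side, $v$ to (7), and $\varphi$ to (8).

The dual constraints for the variables $\nu_{T+1}$, $\nu_t$ with $t\le T$, $\delta_T$, and $\delta_t$ with $t<T$ are (10), (11), (12) and (13), respectively. The only constant term in the primal constraints is $\delta_0=1$, so the dual objective is $\sum_{x_1}v_1(x_1)$. Strong duality and minimization over $w$ give the stated program. It is linear because $f_w$ is affine in $w$. There are $|\mathcal A|^TN$ complete augmented histories, which gives the bound on its size.

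For part (c), take $Q\in\mathcal Q(p')$ and a comparator $d$. Define $G$, $\nu$ and $\delta$ as in C.1. Equations (4), (7) and (15) still hold. Multiply (10) by $\nu_{T+1}$ and sum. By (4) and (11), applied at $t=T,\dots,1$, the terms in $\theta$ sum to at most zero. Therefore
$$V_Q(d)-V_Q(\pi)\le\sum_z\int\varphi(G(h),z)\,p'^z(dh)\le\sum_{g,z}\varphi(g,z)\,p^z(h(g))\,\delta_T(g_T)+\|\varphi\|_\infty\|p'-p\|.$$
By (12), (7) and (13), the last sum is at most $\sum_{x_1}v_1(x_1)$. ∎

### C.4: Proof of Proposition 2

We reduce from PARTITION, which is NP-complete (Karp, 1972). It asks whether given positive integers $n_1,\dots,n_k$ can be split into two groups of equal sum. Put $b_i=5n_i/(12\sum_j n_j)$, so that $\sum_i b_i=5/12$.

There is no baseline covariate, $X_2\in\{1,\dots,k,*_0,*_1\}$, and $A_2=Z_2$. The remaining data are as follows.

| $(A_1,X_2)$ | Mass if $z_1=0$ | Mass if $z_1=1$ | Mean of $Y$ if $A_2=0$ | Mean of $Y$ if $A_2=1$ |
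|---|---|---|---|---|
| $(1,i)$ | $b_i$ | $b_i$ | $2/5$ | $3/5$ |
| $(1,*_1)$ | $0$ | $1/2$ | $1$ | $1$ |
| $(0,*_0)$ | $7/12$ | $0$ | $0$ | $0$ |
| $(0,*_1)$ | $0$ | $1/12$ | $0$ | $0$ |

A first-stage never-taker would have $X_2(0)$ equal to both $*_0$ and $*_1$, so there are none. Defiers, compliers and always-takers thus have masses $1/12$, $7/12$ and $1/3$.

Let $u_i$ be the mass of defiers with $X_2(1)=i$. That stratum also has compliers of mass $u_i$ and always-takers of mass $b_i-u_i$, and $\sum_i u_i=1/12$. The table is feasible: take $u_i=b_i/5$ and give all three groups in stratum $i$ the tabulated means.

In every compatible model, starting with treatment 0 gives value at most $1/3$, and starting with treatment 1 gives value at least $1/2$. So we may assume that both $\pi$ and the comparator start with 1. Put
$$\Delta_i=E\big[\{Y(1,1)-Y(1,0)\}\mathbf 1\{X_2(1)=i\}\big].$$

The non-defiers contribute $b_i/5$ to $\Delta_i$, and the defiers contribute at least $-u_i$. Defiers and always-takers together also contribute $b_i/5$, so the defiers contribute at least $b_i/5-(b_i-u_i)$. Hence
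$$(-\Delta_i)^+\le\big[\min\{u_i-b_i/5,\ 3b_i/5-u_i\}\big]^+\le u_i/2. \tag{16}$$
The second inequality is strict unless $u_i\in\{0,2b_i/5\}$. The regime that always treats has regret $\sum_i(-\Delta_i)^+$.

Suppose there is no equal split. Then no vector with $u_i\in\{0,2b_i/5\}$ sums to $1/12$. By compactness, the sum of the middle terms in (16) has maximum below $1/24$. Thus $\mathcal R_p^*<1/24$.

Suppose instead that $I$ is one half of an equal split. For $i\in I$, set $u_i=2b_i/5$. In these strata give $(Y(1,0),Y(1,1))$ the value $(1,0)$ for defiers and compliers, and $(0,1)$ for always-takers. For $i\notin I$, set $u_i=0$ and use the tabulated means. This model fits the table, with $\Delta_i=-b_i/5$ on $I$ and $\Delta_i=b_i/5$ off $I$.

The complement of $I$ gives a second compatible model with all signs reversed. Whatever the second-stage probabilities, the regret averaged over the two models is $\frac12\sum_i b_i/5=1/24$. Thus $\mathcal R_p^*\ge1/24$. ∎

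## Supplementary Material D: Proofs of Theorems 3 and 4

### D.1: Proof of Theorem 3

A causal model can be coarsened to cells. A model on cells can be refined by drawing independent uniform positions. Hence a histogram law is feasible exactly when its cell masses satisfy (5) for a flow on cell histories with $\nu_1$ of mass one. This makes Step 3 a linear program of size $O(N)$. It also shows that the cell average $\bar p$ of $p$ is feasible.

Averaging contracts total variation and leaves $\widehat p$ unchanged. So
$$\|\widetilde p-\widehat p\|\le\|\bar p-\widehat p\|\le\|p-\widehat p\|,\qquad\text{and hence}\qquad\|\widetilde p-p\|\le2\|\widehat p-p\|.$$

Let $K_0$ be the law of $X_1$, and let $K_t$ be the conditional law of $(A_t,X_{t+1})$ given $(H_t,Z_{1:t})$. Let $\mu_t$ be the law of the conditioning variables, trivial for $t=0$. Hats denote the same objects under $\widehat P$. Then
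$$\int\|\widehat K_t-K_t\|\,d\mu_t\le\|\mu_t-\widehat\mu_t\|+\|\widehat\mu_t\otimes\widehat K_t-\mu_t\otimes K_t\|\le2\|\widehat P-P\|.$$

By (2), $p^z=K_0\otimes\cdots\otimes K_T$ with the instruments fixed at $z$, and $p^z(dh_t)\le\eta^{-T}\mu_t(dh_t,z_{1:t})$. Replace the kernels one at a time, keeping the true kernels before stage $t$ and the estimated ones after it. Summing over $t$ and $z$ gives
$$\|\widehat p-p\|\le2(T+1)(|\mathcal Z|/\eta)^T\|\widehat P-P\|.$$

By Theorem 1,
$$\sup_\pi|\mathcal R_{\widetilde p}(\pi)-\mathcal R_p(\pi)|\le\Gamma'\|\widehat P-P\|.$$
By Theorem 2, $\widehat\pi$ minimizes $\mathcal R_{\widetilde p}$ over all regimes, with minimum $\widehat{\mathcal R}$. Both assertions follow. ∎

### D.2: Proof of Theorem 4

Let $m=\lceil n^{1/(2\beta+D)}\rceil$, and divide $[0,1)^D$ into $m^D$ equal cubes.

*Part (a).* For each value of the discrete variables, project the empirical measure onto piecewise polynomials of degree less than $\beta$ on these cubes. Taylor's theorem bounds the $L^2$ bias by $O(m^{-\beta})$. The projection has $O(m^D)$ orthonormal coefficients, each with variance $O(1/n)$. The expected $L^1$ error is therefore
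$$O\big(m^{-\beta}+\sqrt{m^D/n}\big)=O\big(n^{-\beta/(2\beta+D)}\big).$$

Average this estimate over a regular grid of side $1/\lceil m^{\max(1,\beta)}\rceil$. Averaging is an $L^1$ contraction, and it moves the true density by $O(m^{-\beta})$. Take the positive part and normalize, which at most doubles the error.

The result is a histogram $\widehat P$ with $N$ polynomial in $n$. Its cell masses can be rounded to $O(\log n)$ bits without affecting the rate, so both linear programs can be solved in polynomial time. Theorem 3 gives the bound.

*Part (b).* Let all covariates be independent and uniform, let the instruments be fair coins, and set $A_t=Z_t$. Choose a smooth function $\psi\ge0$, not identically zero, with compact support in $(0,1)^D$. Let $x$ denote the $D$ continuous coordinates, and let $x^j$ be the lower corner of cube $j$. For $\omega\in\{-1,1\}^{m^D}$, set
$$\tau_\omega(x)=\gamma m^{-\beta}\sum_j\omega_j\,\psi(m(x-x^j)),\qquad P_\omega(Y=1\mid\text{past})=\tfrac12+(2a_T-1)\tau_\omega(x).$$
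For a small constant $\gamma>0$, all these laws belong to $\mathcal P(\beta,M)$ and $|\tau_\omega|\le1/4$.

Perfect compliance forces $q_Q=\sum_zp^z$, so values are identified and $\mathcal R_p^*=0$. Let $\bar\pi(x)$ be the probability that $\pi$ gives $A_T=1$ when the continuous covariates equal $x$. Then
$$\mathcal R_p(\pi)=2\int|\tau_\omega(x)|\,\big|\bar\pi(x)-\mathbf 1\{\tau_\omega(x)>0\}\big|\,dx.$$

For any $\pi$, the contributions of cube $j$ under $\omega_j=1$ and $\omega_j=-1$ add up to $2\gamma m^{-\beta-D}\int\psi$. If two sign vectors differ only at $j$, the Kullback–Leibler divergence between their $n$-sample laws is $O(n\gamma^2m^{-2\beta-D})=O(\gamma^2)$. For small $\gamma$, Pinsker's inequality shows that the minimum of these two laws has mass at least $1/2$.

Under a uniform prior on $\omega$, each cube therefore contributes at least $\frac12\gamma m^{-\beta-D}\int\psi$ to the expected regret of any estimator. This is Assouad's argument (Tsybakov, 2009). Summing over the $m^D$ cubes gives a constant multiple of $m^{-\beta}$. ∎
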